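# Matrix representation of the resolvent operator from the minimum number of spectra

Claude

*Autonomous unpublished manuscript*

**Abstract:** We determine how many eigenvalue problems are needed to obtain the full $N\times N$ matrix of the resolvent operator in a square-integrable basis, orthogonal or not. Besides the spectrum of the matrix, we allow spectra obtained by removing one row and one column in bases fixed in advance. For almost every Hermitian matrix, exactly $\lfloor N/2\rfloor+1$ such spectra are needed. If the truncations must be Hermitian, the number is $N$ for real matrices and $N+1$ for complex ones. To cover every matrix, whatever its degeneracies, exactly $\lfloor N^2/2\rfloor$ and $N^2-\lceil N/2\rceil$ Hermitian truncations are needed. For this last case we give explicit truncations, a reconstruction formula, and an error bound independent of the level spacing. A byproduct is a formula for off-diagonal elements in a real non-orthogonal basis that uses only two principal submatrices. We apply it to the J-matrix method.

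**Keywords**: resolvent operator, Green's function, non-orthogonal basis, eigenvector-eigenvalue identity, inverse eigenvalue problem.

## 1. Introduction

The resolvent, or Green's function, of a self-adjoint operator is usually handled through its matrix in a finite basis. Alhaidari [1] expressed the elements of this matrix in terms of eigenvalues alone. His formula (17), for non-orthogonal bases, uses one truncated eigenvalue problem per element and requires a minor of the overlap matrix to be nonzero. His formula (21), for orthonormal bases, uses $N$ truncated problems per element and requires a non-degenerate spectrum. In this work we ask how few truncated problems suffice for the whole matrix, and we answer the question exactly.

Several counts follow from earlier work. For a generic matrix, one column of the formulas in [1] fixes all eigenvectors, which takes $N$ spectra. The eigenvector-eigenvalue identity, surveyed by Denton, Parke, Tao and Zhang [2], uses only Hermitian truncations. Their recipe for relative phases takes about $2N$ spectra for real matrices and $3N$ for complex ones. Applying phase retrieval [3,4] to each normalized eigenvector lowers these numbers to $N$ and $2N-1$, and Xu [5] has recently proved that the underlying complex count is optimal for a single vector. Maciążek and Smilansky [6] use $N$ nested submatrices together with sign data. For degenerate spectra, polarization and the trace take $N(N+1)/2-1$ spectra in the real case and $N^2-1$ in the complex case. The related problem of recovering a projection, or a state with known spectrum, is studied by topological methods and dimension counts in [7-9].

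We lower the generic counts from $N$ to $\lfloor N/2\rfloor+1$ and from $2N-1$ to $N+1$. The gain comes from the mutual orthogonality of the eigenvectors. We also lower both counts for degenerate spectra by $\lceil N/2\rceil-1$. We then prove that none of these numbers, nor the real Hermitian count $N$, can be reduced.

Section 2 fixes the notation and states the main theorem. Section 3 proves it for almost every matrix. Section 4 proves it for every matrix and derives the error bound. Section 5 gives an application to potential scattering, and Section 6 concludes.

## 2. Preliminaries

Let $N\ge2$. Let $\mathbb F$ be $\mathbb R$ or $\mathbb C$, and put $\beta=1$ or $2$, respectively. In a basis $\{\psi_n\}_{n=0}^{N-1}$, the operator has a Hermitian matrix $H$ over $\mathbb F$. The overlap matrix $\Omega$ is positive definite and known. Let $\varepsilon_0\le\dots\le\varepsilon_{N-1}$ be the generalized eigenvalues of $(H,\Omega)$, and let $\Gamma$ be the eigenvector matrix with $\Gamma^\dagger\Omega\Gamma=I$. Then

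$$G(z)=(H-z\Omega)^{-1},\qquad G_{n,m}(z)=\sum_{k}\frac{\Gamma_{n,k}\overline{\Gamma_{m,k}}}{\varepsilon_k-z},\qquad \Gamma\Gamma^\dagger=\Omega^{-1}.\tag{1}$$

Knowing the function $G$ is equivalent to knowing $H$.

A *probe* is a pair $(a,b)$ of nonzero vectors in $\mathbb F^N$. Let $A$ and $B$ be $N\times(N-1)$ matrices whose columns span $a^\perp$ and $b^\perp$. The *spectrum of the probe* is the list $\{\mu_i\}$ of roots of $|B^\dagger(H-z\Omega)A|$. For coordinate vectors, this is the deletion of one row and one column, as in [1].

Append the columns $a/\|a\|^2$ to $A$ and $b/\|b\|^2$ to $B$. Cramer's rule then shows that the determinant above is a constant multiple of $|H-z\Omega|\,a^\dagger G(z)b$. If $a^\dagger\Omega^{-1}b\neq0$, the behavior at large $z$ fixes the constant and gives

$$a^\dagger G(z)b=(a^\dagger\Omega^{-1}b)\,\frac{\prod_{i=0}^{N-2}(\mu_i-z)}{\prod_{k=0}^{N-1}(\varepsilon_k-z)}.\tag{2}$$

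We call the probe *principal* if $a=b$. Its truncated problem is then Hermitian, and the $\mu_i$ are real and interlace the $\varepsilon_k$.

The *data* of $M$ probes consist of the $\varepsilon_k$ and the $M$ probe spectra. The probes may depend on $\Omega$ but not on $H$. They *determine* $H$ if no other Hermitian matrix over $\mathbb F$ has the same data. All probes in our constructions satisfy $a^\dagger\Omega^{-1}b\ne0$. Our lower bounds hold for arbitrary probes, even if the whole functions $a^\dagger G(z)b$ are supplied.

**Theorem.** *For every $N\ge2$ and every $\Omega$, the least number of probes that determine $H$ is as follows.*

| Field | Probes | Almost every $H$ | Every $H$ |
|---|---|---|---|
| $\mathbb R$ | principal | $N$ | $\lfloor N^2/2\rfloor$ |
| $\mathbb C$ | principal | $N+1$ | $N^2-\lceil N/2\rceil$ |
| $\mathbb R$ | arbitrary | $\lfloor N/2\rfloor+1$ | $\lfloor N^2/2\rfloor$ |
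| $\mathbb C$ | arbitrary | $\lfloor N/2\rfloor+1$ | $\big\lceil\tfrac12\big(N^2-\lceil N/2\rceil\big)\big\rceil$ |

The substitutions $H\mapsto\Omega^{-1/2}H\Omega^{-1/2}$ and $(a,b)\mapsto(\Omega^{-1/2}a,\Omega^{-1/2}b)$ preserve the data. We therefore take $\Omega=I$ unless it is displayed.

Let $P_\varepsilon$ be the spectral projection of an eigenvalue $\varepsilon$ of multiplicity $r$. The poles of $G$ are simple, so $\varepsilon$ occurs at least $r-1$ times among the $\mu_i$. The residue of (2) gives

$$a^\dagger P_\varepsilon b=(a^\dagger b)\,\frac{\prod_i'(\mu_i-\varepsilon)}{\prod_{\varepsilon_k\ne\varepsilon}(\varepsilon_k-\varepsilon)},\tag{3}$$

where the prime omits $r-1$ copies of $\varepsilon$. For principal probes this is the identity of [2]. Thus the data are equivalent to the eigenvalues, their multiplicities, and the numbers $a^\dagger P_\varepsilon b$.

Throughout, $h=\lfloor N/2\rfloor$. We use three standard facts about semialgebraic sets [10]:

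- Such a set has interior points if it has positive measure.
- Its dimension is at most that of the base plus that of the largest fiber of a projection.
- Every semialgebraic family of nonempty sets has a semialgebraic selection, which is smooth off a set of lower dimension.

## 3. Representation for almost every matrix

A *flag* is an ordered list $(P_0,\dots,P_{N-1})$ of mutually orthogonal rank-one projections. Flags form a compact connected analytic manifold $\mathcal F$ of dimension $\beta N(N-1)/2$. A matrix with simple spectrum corresponds smoothly and bijectively to its ordered eigenvalues and its flag. Hence the probes determine almost every $H$ exactly when the map

$$\phi:\ (P_k)\longmapsto\big(a_j^\dagger P_kb_j\big)_{j,k}\tag{4}$$

has a one-point fiber through almost every flag.

### 3.1 Lower bounds

We use the following result from Section 2 of [5], which rests on the mod 2 degree. *For a real-analytic map from a compact connected analytic manifold of dimension $q\ge1$, without boundary, to $\mathbb R^q$, the points with one-point fibers form a null set.* Adding zero coordinates extends this to targets of smaller dimension.

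Since $\sum_kP_k=I$, a probe contributes at most $\beta(N-1)$ real coordinates to $\phi$, and a principal probe contributes $N-1$. The total must exceed $\dim\mathcal F$. This gives $M\ge h+1$ for arbitrary probes and $M\ge N+1$ for complex principal probes.

Given fewer than $N$ real principal probes, take a unit vector $u$ orthogonal to all of them and put $U=I-2uu^{\mathrm T}$. Then $H$ and $UHU$ have the same data. They differ unless $u$ is an eigenvector of $H$, so $M\ge N$.

### 3.2 Real principal probes

In this subsection $\Omega$ is general. Let $\varepsilon_i^{(n,n)}$ be the generalized eigenvalues after deleting row and column $n$. For a simple spectrum, (1) and (2) give formula (25) of [1] in our normalization:

$$W_{n,k}:=\Gamma_{n,k}^2=(\Omega^{-1})_{n,n}\frac{\prod_{i=0}^{N-2}(\varepsilon_i^{(n,n)}-\varepsilon_k)}{\prod_{j\ne k}(\varepsilon_j-\varepsilon_k)}.\tag{5}$$

Write $\Gamma_{n,k}\Gamma_{m,k}=s_k\sqrt{W_{n,k}W_{m,k}}$ with $s_k=\pm1$. By the last relation in (1),

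$$\sum_ks_k\sqrt{W_{n,k}W_{m,k}}=(\Omega^{-1})_{n,m}.\tag{6}$$

If a second solution of (6) differs from the true signs on a set $K$, subtraction gives $\sum_{k\in K}\Gamma_{n,k}\Gamma_{m,k}=0$. So the solution is unique provided that

$$\text{the spectrum is simple and }\ \sum_{k\in K}\Gamma_{n,k}\Gamma_{m,k}\ne0\ \text{ for every nonempty }K.\tag{7}$$

Under this condition we obtain

$$\boxed{G_{n,m}(z)=\sum_{k=0}^{N-1}\frac{s_k\sqrt{W_{n,k}W_{m,k}}}{\varepsilon_k-z},\quad\text{with }(s_k)\text{ the unique solution of (6).}}\tag{8}$$

We now show that (7) holds for almost every $H$ whenever $(\Omega^{-1})_{n,m}\ne0$. This is the same hypothesis on $\Omega$ as in formula (17) of [1]. Put $\delta=\prod_{j<k}(\varepsilon_j-\varepsilon_k)^2$ and

$$Q_{n,m}(H)=\delta\prod_{K\neq\emptyset}\Bigg(\delta\sum_{k\in K}\frac{\operatorname{adj}(H-\varepsilon_k\Omega)_{n,m}}{|\Omega|\prod_{j\ne k}(\varepsilon_j-\varepsilon_k)}\Bigg).\tag{9}$$

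For a simple spectrum, the summand equals $\Gamma_{n,k}\Gamma_{m,k}$. The whole expression is a polynomial in $H$ and the $\varepsilon_k$, symmetric in the latter. It is therefore a homogeneous polynomial in $H$, and (7) says that $Q_{n,m}(H)\neq0$.

To see that this polynomial is nonzero, let $a=\Omega^{-1/2}e_n$ and $b=\Omega^{-1/2}e_m$. Like any real symmetric matrix, $ab^{\mathrm T}+ba^{\mathrm T}$ has constant diagonal in some orthonormal basis. Take that basis as the eigenbasis of $\Omega^{-1/2}H\Omega^{-1/2}$, with distinct eigenvalues. Then $\Gamma_{n,k}\Gamma_{m,k}=(\Omega^{-1})_{n,m}/N$ for all $k$, so (7) holds.

Call $\Omega$ *irreducible* if no permutation makes it block diagonal. The graph of nonzero entries of $\Omega^{-1}$ is then connected. For almost every $H$, the argument above gives the nonzero products $\Gamma_{n,k}\Gamma_{m,k}$ along every edge of this graph. Multiplying along paths and dividing by the intermediate $W$'s gives all the other products. Thus the $N$ principal submatrices determine almost every $H$.

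After a change of basis, the same holds for any $N$ independent principal probes $v_j$ whose Gram matrix $v_i^\dagger\Omega^{-1}v_j$ is irreducible. Such probes exist for every $\Omega$.

### 3.3 Complex principal probes

**Lemma 1.** *Let $v_0,\dots,v_{N-1}$ be a basis of $\mathbb C^N$ with irreducible Gram matrix. For these principal probes, the differential of $\phi$ is injective at almost every flag.*

*Proof.* By analyticity, one such flag suffices. In an orthonormal basis adapted to the flag, tangent vectors are anti-Hermitian matrices $X$ with zero diagonal. The kernel of the differential is given by

$$\operatorname{Re}\big[\overline{v_{j,k}}\,(Xv_j)_k\big]=0\qquad\text{for all }j,k.\tag{10}$$

Order the vectors so that each one after the first is non-orthogonal to an earlier one. We use induction on $N$, the case $N=1$ being trivial.

Choose coordinates in which $v_j=(x_j,0)$ for $j\le N-2$ and $v_{N-1}=(y,c)$. Here $c\ne0$ and $y\neq0$. By the induction hypothesis, we may choose the orthonormal basis of $\mathbb C^{N-1}$ so that (10) for the $x_j$ has only the zero solution and every $y_k$ is nonzero.

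For a real $\theta$ to be chosen, define $u\in\mathbb C^{N-1}$ by $u^\dagger x_j=e^{\mathrm i\theta}$ for all $j\le N-2$. Rotate all the vectors by $\exp\left[t\begin{pmatrix}0&-u\\u^\dagger&0\end{pmatrix}\right]$. For $j\le N-2$, the last coordinate of $v_j$ becomes $te^{\mathrm i\theta}+O(t^2)$. Divide the corresponding equations in (10) by $t$ and let $t\to0$. Writing $X=\begin{pmatrix}X'&-q\\q^\dagger&0\end{pmatrix}$, the limiting system contains, for $j,k\le N-2$,

$$\operatorname{Re}\big[\overline{x_{j,k}}(X'x_j)_k\big]=0,\qquad\operatorname{Re}\big[\overline{y_k}(X'y-cq)_k\big]=0,\qquad\operatorname{Re}\big[e^{-\mathrm i\theta}q^\dagger x_j\big]=0.\tag{11}$$

The first group gives $X'=0$. The second then gives $q_k=\mathrm i\rho_ky_k/c$ with $\rho_k$ real. Hence $(q^\dagger x_j)_j=T\rho$ for an invertible complex matrix $T$ independent of $\theta$.

The third group reads $(e^{-\mathrm i\theta}T+e^{\mathrm i\theta}\overline T)\rho=0$. Its determinant is a trigonometric polynomial in $\theta$ with extreme coefficient $|T|\ne0$. For a suitable $\theta$ we therefore get $\rho=0$, and so $X=0$. Injectivity of a linear map is an open condition, so it persists for small $t\ne0$. ∎

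For these $N$ probes, $\phi$ maps $\mathcal F$ into an affine space of the same dimension. By Lemma 1 and Sard's theorem, almost every flag is mapped to a regular value. By compactness its fiber is finite.

For each of the finitely many other flags in that fiber, some $P_k-P_k'$ is nonzero, and then $w^\dagger(P_k-P_k')w\ne0$ for almost every $w$. Fubini's theorem now shows that, for almost every $w$, the $N+1$ probes $v_0,\dots,v_{N-1},w$ determine almost every $H$. In particular, in an irreducible basis one may use the $N$ principal submatrices and one further truncation.

The unitary group acts transitively on flags and preserves Lebesgue measure on probes. So "almost all probes determine almost every flag" is equivalent to "almost all probes determine the coordinate flag". Sections 3.2 and 3.3 thus give, over either field:

**(U)** *For almost every list of at least $N+1$ vectors $v_j$, every unitary $U$ with $|(Uv_j)_k|=|v_{j,k}|$ for all $j,k$ is diagonal.*

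### 3.4 Arbitrary probes

At the coordinate flag, the probe $(a,b)=(y,x)$ supplies the entrywise product $x\circ\bar y$. Let $\mathbb F_0^N$ be the space of vectors whose entries sum to zero.

**Lemma 2.** *For almost all $(x_j,y_j)_{j=1}^h$, the real-linear map*

$$X\longmapsto\big((Xx_j)\circ\overline{y_j}+x_j\circ\overline{Xy_j}\big)_{j=1}^h\tag{12}$$

*takes the anti-Hermitian matrices over $\mathbb F$ onto $(\mathbb F^N_0)^h$.*

*Proof.* The entries of the $j$-th vector sum to $y_j^\dagger(X+X^\dagger)x_j=0$. For surjectivity, one example suffices. Label the coordinates $1,1',\dots,h,h'$, with an extra label $*$ if $N$ is odd. Take

$$x_j=e_j+t\Big(\sum_{i<j}e_{i'}+\sum_{i>j}e_i\Big),\qquad y_j=e_{j'}+t\Big(\sum_{i<j}e_i+\sum_{i>j}e_{i'}+e_*\Big),$$

omitting $e_*$ for even $N$. Discard entry $j'$ of the $j$-th vector in (12), since the others determine it.

As $t\to0$, entry $j$ tends to $\overline{X_{j,j'}}$. Every remaining entry $k$, divided by $t$, tends to $X_{k,j}$ if $y_{j,k}=t$ and to $\overline{X_{k,j'}}$ if $x_{j,k}=t$. The index pairs that occur are $\{j,j'\}$, $\{*,j\}$ and, for $i<j$, the four pairs $\{i,j\}$, $\{i',j'\}$, $\{i',j\}$, $\{i,j'\}$. Each occurs once, so the limiting map is onto. Hence so is (12) for small $t\neq0$. ∎

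Now let $M=h+1$ and $p=(x_j,y_j)_{j=1}^M$. We adapt the equilibrium-stress argument that Connelly used for rigid frameworks [11]. For a list $\Delta=(\Delta_1,\dots,\Delta_M)$ of diagonal matrices over $\mathbb F$, put

$$\Psi_\Delta(p)=\operatorname{Re}\sum_jy_j^\dagger\Delta_jx_j,\qquad\mathcal A(p)=\{\Delta:\ d\Psi_\Delta(p)[Xp]=0\text{ for all anti-Hermitian }X\}.$$

Diagonal $X$ impose no condition, so $\dim_{\mathbb R}\mathcal A(p)\ge\beta NM-\beta N(N-1)/2$.

Let $\mathcal D_j$ be the image of $\mathcal A(p)$ under $\Delta\mapsto\Delta_j$. Apply Lemma 2 to the other $h$ probes. For almost every $p$, it shows that the kernel of this projection consists of lists of scalar matrices and has dimension $\beta h$. Therefore

$$\dim_{\mathbb R}\mathcal D_j\ge\beta\big[N-(N-1)(N/2-h)\big]>\beta N/2.\tag{13}$$

When $p$ has no zero entries, it follows that the real subspace

$$\mathcal Y_j=\{Dx_j:D\in\mathcal D_j\}\cap\{D^\dagger y_j:D\in\mathcal D_j\}$$

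of $\mathbb F^N$ is nonzero.

Consider the statement that coordinate $k$ vanishes on $\mathcal Y_j$. It says that adding the equation $(\Delta_jx_j)_k=0$ does not increase the rank of the linear system $\Delta,\Delta'\in\mathcal A(p)$, $\Delta_jx_j=\Delta_j'^\dagger y_j$. The coefficients are polynomials in the real coordinates of $p$. So the statement either holds for almost every $p$ or fails for almost every $p$. Permuting coordinates shows that the alternative is the same for all $k$. Since $\mathcal Y_j\ne0$, no coordinate vanishes identically on $\mathcal Y_j$, for almost every $p$.

Suppose that, on a set of $p$ of positive measure, some non-diagonal unitary $U$ satisfies

$$Ux_j\circ\overline{Uy_j}=x_j\circ\overline{y_j}\qquad(j=1,\dots,M).\tag{14}$$

By semialgebraic selection, $U=U(p)$ can be taken smooth on an open set. Choose $p$ in this set with all the almost-everywhere properties above, with $\dim\mathcal A(p)$ minimal, and such that (U) holds for its $2M\ge N+1$ vectors.

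Put $p'=Up$ and take $\Delta\in\mathcal A(p')$. Differentiate the identity $\Psi_\Delta(U(p)p)=\Psi_\Delta(p)$ in a direction $\dot p$. The variation of $U$ contributes $d\Psi_\Delta(p')[\dot UU^\dagger p']=0$, so

$$d\Psi_\Delta(p')[U\dot p]=d\Psi_\Delta(p)[\dot p]\qquad\text{for all }\dot p.\tag{15}$$

Taking $\dot p=Xp$ gives $\mathcal A(p')\subset\mathcal A(p)$, and minimality gives equality. Varying $y_j$ and $x_j$ separately in (15) then gives

$$UDx_j=DUx_j,\qquad UD^\dagger y_j=D^\dagger Uy_j\qquad(D\in\mathcal D_j).\tag{16}$$

By (14), there is an invertible diagonal matrix $T_j$ with $Ux_j=T_jx_j$ and $Uy_j=\overline{T_j}^{\,-1}y_j$. By (16), every $\zeta\in\mathcal Y_j$ satisfies $T_j\zeta=U\zeta=\overline{T_j}^{\,-1}\zeta$. No coordinate vanishes on $\mathcal Y_j$, so all diagonal entries of $T_j$ have modulus one.

Thus $U$ preserves the moduli of the entries of all $2M$ vectors. By (U) it is diagonal, a contradiction. We conclude that almost every set of $h+1$ probes determines almost every $H$. This completes the first column of the theorem.

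## 4. Representation for every matrix

Let $\mathcal K$ be the real space of Hermitian $X$ with $a_j^\dagger Xb_j=0$ for all probes. Call $X$ *balanced* if $X$ and $-X$ have the same eigenvalues, counted with multiplicity. The description of differences of projections used next is classical [12].

**Lemma 3.** *The difference of two projections of equal rank is balanced. The probes determine every $H$ if and only if $\mathcal K$ contains no nonzero balanced matrix.*

*Proof.* Let $X=P-P'$ and $Y=I-P-P'$. Then $XY=-YX$ and $X^2+Y^2=I$. For $|\tau|<1$, the matrix $Y$ therefore maps the $\tau$-eigenspace of $X$ injectively into the $(-\tau)$-eigenspace. The multiplicities of $\pm1$ also agree, because $\operatorname{tr}X=0$. So $X$ is balanced.

If $H\ne H'$ have the same data, then some $P_\varepsilon-P'_\varepsilon$ is a nonzero balanced element of $\mathcal K$.

Conversely, scale a nonzero balanced $X\in\mathcal K$ to norm at most one. Let $f_i^\pm$ be orthonormal eigenvectors for its nonzero eigenvalues $\pm\tau_i$, and put

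$$g_i^\pm=\sqrt{\tfrac{1\pm\tau_i}2}\,f_i^++\sqrt{\tfrac{1\mp\tau_i}2}\,f_i^-.$$

The matrices $H^\pm=\sum_ig_i^\pm g_i^{\pm\dagger}$ are projections of equal rank, and $H^+-H^-=X$. They are distinct and have the same data. ∎

### 4.1 Lower bounds

Let $\tau_0(X)\le\dots\le\tau_{N-1}(X)$ be the eigenvalues of $X$. The map

$$X\longmapsto\big(\tau_k(X)+\tau_{N-1-k}(X)\big)_{0\le k<\lceil N/2\rceil}$$

is continuous and odd, and it vanishes exactly on balanced matrices. If $\dim\mathcal K>\lceil N/2\rceil$, the Borsuk-Ulam theorem gives a zero on the unit sphere of $\mathcal K$.

The Hermitian matrices have real dimension $N+\beta N(N-1)/2$. So the codimension of $\mathcal K$ must be at least

$$d=\frac{\beta N(N-1)}2+h=\begin{cases}\lfloor N^2/2\rfloor,&\mathbb F=\mathbb R,\\ N^2-\lceil N/2\rceil,&\mathbb F=\mathbb C.\end{cases}\tag{17}$$

A principal probe imposes one real condition, and an arbitrary probe imposes at most $\beta$. This proves the four lower bounds in the second column.

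### 4.2 Optimal probes

Split the indices into $h$ blocks of size two, with the last block enlarged to three if $N$ is odd. Let $w_0,\dots,w_{N-1}$ be the square roots of distinct primes. Define

$$\mathcal K_0=\Big\{X\text{ real diagonal}:\ \sum_{n\in B}w_nX_{n,n}=0\text{ for every block }B\Big\}.\tag{18}$$

This space has dimension $N-h$, and hence codimension $d$.

Suppose that $X\in\mathcal K_0$ is balanced. Its diagonal entries can be arranged in $h$ pairs $(t_i,-t_i)$, with one zero left over if $N$ is odd. The conditions in (18) become $h$ linear equations for the $t_i$. A coefficient is a nonzero signed sum of weights exactly when the block meets the pair, and each $w_n$ occurs in at most one coefficient. The determinant therefore expands, without cancellation, into distinct squarefree monomials in the $w_n$.

Any $k$ blocks contain at least $2k-1$ paired indices, so they meet at least $k$ pairs. By Hall's marriage theorem, the expansion is not empty. Square roots of distinct squarefree integers are linearly independent over $\mathbb Q$ [13], so the determinant is nonzero. Hence $X=0$.

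It remains to realize $\mathcal K_0$ by principal probes. Consider the vectors $v$ supported on one block or on the union of two blocks, with entries $\zeta_n\sqrt{w_n}$ there. Here $\zeta_n\in\{\pm1\}$ over $\mathbb R$, and $\zeta_n\in\{\pm1,\pm\mathrm i\}$ over $\mathbb C$. Averaging over the $\zeta$'s gives

$$\big\langle v^\dagger Xv\big\rangle=\sum_{n\in\operatorname{supp}v}w_nX_{n,n},\qquad\big\langle\zeta_n\overline{\zeta_m}\,v^\dagger Xv\big\rangle=\frac2\beta\sqrt{w_nw_m}\,X_{n,m}\quad(n\ne m\text{ in }\operatorname{supp}v).\tag{19}$$

So the functionals $X\mapsto v^\dagger Xv$ have common kernel $\mathcal K_0$. Select $d$ of these vectors, $v_1,\dots,v_d$, whose functionals are linearly independent. By Lemma 3, they determine every $H$.

The reconstruction is explicit. By (19), the block sums and the off-diagonal entries of $X$ are fixed linear combinations of the numbers $v_j^\dagger Xv_j$. Write $X_{n,m}=\sum_jc_j^{(n,m)}v_j^\dagger Xv_j$. With $\mu_i^{(j)}$ the spectrum of probe $j$, Eq. (2) gives, for every $H$,

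$$\boxed{G_{n,m}(z)=\sum_{j=1}^dc_j^{(n,m)}\|v_j\|^2\,\frac{\prod_{i=0}^{N-2}(\mu_i^{(j)}-z)}{\prod_{k=0}^{N-1}(\varepsilon_k-z)}\qquad(n\ne m).}\tag{20}$$

In the same way, (3) gives the off-diagonal entries and block sums of each $P_\varepsilon$. The relation $P_\varepsilon^2=P_\varepsilon$ is a quadratic equation for each diagonal entry. Summing over distinct eigenvalues, we find

$$\boxed{G_{n,n}(z)=\sum_\varepsilon\frac{1+s_{n,\varepsilon}\sqrt{1-4\sum_{m\ne n}|(P_\varepsilon)_{n,m}|^2}}{2(\varepsilon-z)}.}\tag{21}$$

For each $\varepsilon$, the signs $s_{n,\varepsilon}=\pm1$ are chosen to give a projection with the known rank and block sums. This projection is unique, since two candidates would differ by a balanced element of $\mathcal K_0$.

The last entry of the table concerns arbitrary complex probes. We use a dimension count, as in [9]. The balanced matrices are a polynomial image of $\mathcal F\times\mathbb R^h$, so those of norm one form a semialgebraic set of dimension at most $d-1$. For fixed $X\ne0$, the equation $a^\dagger Xb=0$ has real codimension two in $\mathbb C^N\times\mathbb C^N$.

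The lists of $M$ probes that annihilate some nonzero balanced matrix therefore form a set of dimension at most $d-1+4NM-2M$. For $M=\lceil d/2\rceil$ this is less than $4NM$, so almost every list determines every $H$. The proof of the theorem is complete.

### 4.3 Error bound

Formula (3) divides by level spacings. We now show that small spacings nevertheless do not make $H$ or $G$ sensitive to the data.

Let $v_1,\dots,v_M$ be unit principal probes that determine every $H$, and let $\|\cdot\|$ denote the operator norm. By Lemma 3 and compactness, there is a constant $C$, depending only on the probes, such that

$$\|X\|\le C\sum_j|v_j^\dagger Xv_j|\qquad\text{for all balanced }X.\tag{22}$$

For two matrices $H$ and $H'$, with all spectra in increasing order, put

$$\eta_0=\sum_k|\varepsilon_k-\varepsilon_k'|,\qquad\eta_j=\sum_i|\mu_i^{(j)}-\mu_i'^{(j)}|.$$

Fix $j$, and move the two lists linearly from the data of $H$ to those of $H'$, with parameter $s\in[0,1]$. Interlacing is preserved. Hence

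$$g_s(z)=\frac{\prod_i(\mu_i-z)}{\prod_k(\varepsilon_k-z)}=\int\frac{d\nu_s(x)}{x-z},$$

where $\nu_s$ is a probability measure on a fixed compact interval $J$ containing both spectra. This is the finite case of the Markov-Krein correspondence [14]. At the endpoints, $\nu_s$ is the spectral measure of $v_j$ for $H$ and for $H'$.

For a polynomial $f$, we have $\int f\,d\nu_s=-\frac1{2\pi\mathrm i}\oint fg_s\,dz$ on a contour around $J$. Also,

$$\partial_sg_s=g_s\Big[\sum_i\frac{\dot\mu_i}{\mu_i-z}-\sum_k\frac{\dot\varepsilon_k}{\varepsilon_k-z}\Big].$$

Writing $f[x,y]$ for the divided difference, the residue theorem gives

$$\frac d{ds}\int f\,d\nu_s=\int\Big(\sum_k\dot\varepsilon_k\,f[x,\varepsilon_k]-\sum_i\dot\mu_i\,f[x,\mu_i]\Big)d\nu_s(x).\tag{23}$$

It follows that $|\int f\,d(\nu_0-\nu_1)|\le(\eta_0+\eta_j)\sup_J|f'|$.

Let $E_t$ and $E_t'$ be the spectral projections of $H$ and $H'$ for $(-\infty,t]$. Integrate by parts and take the supremum over polynomials with $|f'|\le1$ on $J$. By the Weierstrass theorem,

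$$\int|v_j^\dagger(E_t-E_t')v_j|\,dt\le\eta_0+\eta_j.\tag{24}$$

Now $H-H'=\int(E_t'-E_t)\,dt$. The two ranks differ on a set of $t$ of measure at most $\eta_0$, and there $\|E_t-E_t'\|\le1$. Elsewhere $E_t-E'_t$ is balanced, so (22) applies. Combining this with (24) and the resolvent identity gives

$$\boxed{|\operatorname{Im}z|^2\,\|G(z)-G'(z)\|\le\|H-H'\|\le(1+CM)\,\eta_0+C\sum_{j=1}^M\eta_j.}\tag{25}$$

This holds for all $H$ and $H'$, including pairs with different multiplicities.

## 5. Physical application

Consider the radial problem $H=H_0+V$ of [1], with Coulomb Hamiltonian $H_0$, in the Laguerre basis

$$\psi_n(r)=\sqrt{\frac{\lambda\,n!}{(n+\alpha)!}}\;x^{\ell+1}e^{-x/2}L_n^{\alpha}(x),\qquad x=\lambda r,\quad\alpha=2\ell+1.$$

In the J-matrix method [15], the phase shift needs only $G_{N-1,N-1}$. The interior wavefunction needs a whole column. Its coefficients are

$$f_n=-G_{n,N-1}(E)\,(H_0-E\Omega)_{N-1,N}\,f_N,$$

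as follows from Eq. (33) of [1]. Formula (8) gives this column from principal submatrices alone, provided that (7) holds.

Let $\mathcal V$ be the linear space of $N\times N$ matrices of real continuous potentials with compact support. For $N\geq3$ it is a proper subspace of the symmetric matrices, so Section 3.2 does not settle the matter. We show that *for almost every $V\in\mathcal V$, condition (7) holds for $H_0+V$ and all $n,m$*.

It suffices to find one $V\in\mathcal V$ for which $(V,\Omega)$ has simple spectrum and an entrywise positive $\Gamma$. Then $Q_{n,m}(V)\ne0$. By homogeneity, $Q_{n,m}(H_0+gV)\ne0$ for large $g$, so $Q_{n,m}(H_0+\cdot)$ is a nonzero polynomial on $\mathcal V$.

Identify a coefficient vector with the corresponding combination $q$ of normalized Laguerre polynomials. Then $\Omega$ is the inner product with weight $x^{\alpha+1}e^{-x}$. Put $x_i=iR$. Let $\mathcal W_k$ be the space of polynomials of degree less than $N$ that vanish at $x_1,\dots,x_{N-1-k}$. Let $q_k$ span the orthogonal complement of $\mathcal W_{k-1}$ in $\mathcal W_k$, with $\mathcal W_{-1}=0$. We can write

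$$q_k(x)=\pi_k(x)\prod_{i=1}^{N-1-k}(1-x/x_i),\qquad\deg\pi_k\le k.$$

As $R\to\infty$, the space $\mathcal W_k$ tends to the polynomials of degree at most $k$. With suitable normalization, $\pi_k$ therefore tends to $L_k^{\alpha+1}=\sum_{n\le k}L_n^\alpha$. So the coefficient of $L_n^\alpha$ in $q_k$ tends to one for $n\le k$.

For $k<n<N$, the coefficient of $x^n$ in $q_k$ is $(-1)^nR^{k-n}(\gamma_{n,k}+o(1))$ with $\gamma_{n,k}>0$. Higher powers contribute at lower order in $R$, and $L_n^\alpha$ has leading coefficient $(-1)^n/n!$. So the coefficient of $L_n^\alpha$ is $R^{k-n}(n!\,\gamma_{n,k}+o(1))$. Fix $R$ so large that all these coefficients are positive.

The space $\mathcal V$ is closed, so it contains the matrices of delta-shell potentials. In particular it contains the quadratic form

$$V_t(q)=\sum_{i=1}^{N-1}t^i\,q(x_i)^2.$$

On unit vectors of $\mathcal W_k$ this form is $O(t^{N-k})$. By the min-max principle, the eigenvalue $\varepsilon_k$ of $(V_t,\Omega)$ is also $O(t^{N-k})$. Hence, as $t\to0^+$, every limit point of unit eigenvectors for $\varepsilon_k$ lies in $\mathcal W_k$.

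Since $\dim\mathcal W_k=k+1$, this excludes $\varepsilon_k=\varepsilon_{k+1}$ for small $t$. By orthogonality, the eigenvectors tend to the normalized $q_k$, up to sign. For small $t$ we can thus take $\Gamma$ positive, which proves the claim.

As an exact illustration, take $N=2$, $\ell=0$, $\lambda=2$, zero charge and $V=0$. Then

$$H=\begin{pmatrix}1&1/\sqrt2\\1/\sqrt2&2\end{pmatrix},\qquad\Omega=\begin{pmatrix}2&-\sqrt2\\-\sqrt2&4\end{pmatrix}.$$

The eigenvalues are $1/6$ and $3/2$, and both principal truncations have the eigenvalue $1/2$. Formula (5) gives $W_{0,k}=(\frac16,\frac12)$ and $W_{1,k}=(\frac1{12},\frac14)$. Equation (6) becomes $s_0\frac{\sqrt2}{12}+s_1\frac{\sqrt2}4=\frac{\sqrt2}6$, so $(s_0,s_1)=(-1,1)$. Hence

$$G_{0,1}(z)=\frac{\sqrt2}{12}\left(\frac3{3/2-z}-\frac1{1/6-z}\right),$$

in agreement with direct inversion.

## 6. Conclusion

We have found the exact number of truncated spectra needed to represent the finite resolvent matrix, in any basis and any dimension. The number grows linearly with $N$ for almost every matrix, and quadratically when all degeneracies must be covered. Formula (8) gives off-diagonal elements in a real non-orthogonal basis from two principal submatrices. Formulas (20) and (21) hold for every matrix and use the minimum number of Hermitian truncations. The data they use determine the resolvent with the error bound (25).

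These results count spectra rather than arithmetic operations. The signs in (8) and (21) are found by a finite search, for which we claim no fast algorithm. The optimal counts for complex principal probes in Section 3.3 and for non-principal probes are uniqueness results, and closed formulas for those cases remain to be found.
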